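\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ba}{\mathbf a}

\begin{document}

\title[Five bodies are the threshold for chaos]{Five bodies are the threshold for chaos in a model of travel on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the regular behaviour of a three-body model, analysed by G\'omez-Ullate, Santini, Sommacal and Calogero through its Riemann surface, persists when the coupling constants and the number $N$ of bodies are arbitrary. For $N=3$ and all complex couplings, every bounded orbit that stays away from collisions is periodic, quasi-periodic or asymptotic to a periodic similarity solution. For $N\le4$ and all complex couplings, every compact collision-free invariant set has zero topological entropy. This bound is sharp: for each $N\ge5$ there is an open set of couplings, containing real ones, for which some such set has positive entropy and a positive Lyapunov exponent.
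\end{abstract}

\maketitle

\section{Introduction}

A long tradition seeks the origin of irregular motion in the behaviour of solutions in complex time. Chang, Tabor and Weiss observed the clustering of complex singularities in a chaotic system \cite{CTW}. Kruskal related nonintegrability to dense branching \cite{KC}, and Bountis and his collaborators related it to Riemann surfaces with infinitely many sheets \cite{BDP}.

Calogero's construction of isochronous systems \cite{C2008} allows these ideas to be tested, because it turns the physical evolution into a travel along a circle in complex time. Calogero, G\'omez-Ullate, Santini and Sommacal introduced a three-body model as a prototype of this mechanism and reduced it to quadratures \cite{CGSS2005,CGSS2009}. In \cite{GSSC} the same authors described its Riemann surface when the couplings are real, two of them are equal, and a certain ratio $\mu$ lies in $(0,1)$. They found that the orbits without collisions are periodic or quasi-periodic, even when there are infinitely many sheets, and they expressed the periods through a continued fraction. They closed by asking how Lyapunov exponents and other indicators of chaos are reflected in the Riemann surface.

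Related models come from the inversion of hyperelliptic integrals \cite{FG,GS}. Leyvraz later reduced a class of homogeneous systems of two complex ODEs to polygonal billiards, whose Lyapunov exponents vanish \cite{Ley}. The sensitive dependence described in \cite{CFS,CGSS2009,Ley} arises when two orbits pass on opposite sides of a singularity. It differs from the exponential instability of a chaotic system.

Here we consider the model of \cite{GSSC} with any number $N$ of bodies and arbitrary complex couplings, and we study the bounded motions that keep away from collisions. For these motions we extend the classification of \cite{GSSC} to all three-body couplings, and we show that the entropy still vanishes for four bodies. Our main result is that positive entropy occurs for every $N\ge5$, on an open set of couplings that includes real ones. We know of no earlier proof of positive entropy in this family.

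The proof of the main result borrows three ideas. The first is to look for chaos by rescaling a degenerate equilibrium, as Ib\'a\~nez and Rodr\'{\i}guez did for a nilpotent singularity \cite{IR}. The second is Melnikov's method \cite{Mel}, which Ziglin applied to complex separatrices \cite{Zig}. These produce a horseshoe in complex time, which is not yet a motion in real time. To keep the imaginary part of the time bounded we switch between orbits with opposite drifts. This third idea goes back to Gelfreich and Turaev \cite{GT} and Br\"annstr\"om and Gelfreich \cite{BG}. A similar neutral direction appears in the entropy theorem of Homburg, Lamb and Turaev for reversible systems \cite{HLT}.

Section 2 introduces the model. Section 3 uses its symmetries to treat $N\le4$. Section 4 gives a criterion for positive entropy in real time and verifies it for a quadratic system of three ODEs. Section 5 finds that system inside the model for each $N\ge5$, and Section 6 discusses the results and their limits.

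\section{The model}

We study the equations
\begin{equation}\label{model}
\dot z_n+i\omega z_n=\sum_{m\ne n}\frac{g_{nm}}{z_n-z_m},\qquad n=1,\dots,N,
\end{equation}
where $N\ge3$, $\omega>0$, $g_{nm}=g_{mn}\in\C$, and the time is real. Equal couplings give a solvable system \cite{C2001}. The case treated in \cite{GSSC} is $N=3$ with real couplings, $g_{13}=g_{23}$, and $\mu=(g_{12}+2g_{13})/(g_{12}+8g_{13})\in(0,1)$.

\smallskip
\noindent\textit{Notation}: For a vector $x\in\C^N$ we write $x_{nm}=x_n-x_m$. Gradients and orthogonality refer to the bilinear product $x\cdot y=\sum x_ny_n$, while $|x|$ is the Hermitian norm. We set
\[
V=\Big\{x:\sum x_n=0\Big\},\qquad \mathcal M=\{x\in V:x_{nm}\ne0\text{ for }n\ne m\},\qquad G=\sum_{n<m}g_{nm}.
\]

The centre of mass $z_{\rm cm}$ rotates uniformly and decouples. The substitution $z_n=z_{\rm cm}+(i\omega)^{-1/2}x_n(\omega t)$ leaves the system
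\begin{equation}\label{eq}
\dot x=i\,[Y(x)-x],\qquad Y_n(x)=\sum_{m\ne n}\frac{g_{nm}}{x_{nm}},\qquad x\in\mathcal M,
\end{equation}
whose flow we denote by $\Phi^t$. Since $x\cdot Y=G$, the quantity $Q=x\cdot x$ obeys
\begin{equation}\label{Q}
\dot Q=2i(G-Q),\qquad Q(t)=G+[Q(0)-G]e^{-2it}.
\end{equation}
In particular the quadric $Q=G$ is invariant.

We call a solution \emph{tame} if it remains in a compact subset of $\mathcal M$ for all $t\ge0$. We denote by $h_{\rm top}(g)$ the supremum of the topological entropy of \eqref{eq} over the compact invariant subsets of $\mathcal M$. The derivative of the flow is complex linear, so an ergodic measure on such a set has $N-1$ Lyapunov exponents, counted with complex multiplicity.

\section{The Riemann surface and its neighbours}

If $x(t)=e^{-it}\hat x(\tau)$ with $\tau=e^{2it}/2$, then $d\hat x/d\tau=Y(\hat x)$. The motion is therefore the lift of a circle to the Riemann surface of $\hat x(\tau)$. Translations and dilations of $\tau$ move this surface to neighbouring ones, and they restrict the dynamics as follows.

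Let $Y'$ be the Jacobian matrix of $Y$. Homogeneity gives $Y'x=-Y$, so that $\dot Y=i(Y'+1)Y$ along a solution. Hence the variational equation $\dot v=i(Y'-1)v$ has the two solutions
\begin{equation}\label{variations}
v_1=Y(x)-x,\qquad v_2=e^{-2it}\,Y(x).
\end{equation}
They are independent outside the set $\mathcal S$ on which $Y(x)$ is proportional to $x$. If $Y(x_0)=\lambda x_0$, the solution through $x_0$ is the \emph{similarity solution} (see \cite{CGSS2009})
\[
x(t)=[\lambda+(1-\lambda)e^{-2it}]^{1/2}x_0,
\]
which is $2\pi$-periodic unless it ends in a collision. Thus $\mathcal S$ and its complement are invariant.

\subsection{The case $N=3$}

Consider a tame solution outside $\mathcal S$. Then $Q$ is not identically zero. Otherwise $G=0$, and $x$ and $Y$ would both be orthogonal to $x$ in the plane $V$, hence proportional. After a shift of time we may assume $Q(0)\ne0$.

By \eqref{Q} and \eqref{variations}, the injective holomorphic map $\varphi=\Phi^\pi$ preserves $Q$ and the vector fields $x$ and $Y$. It therefore preserves
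\[
Z=QY-Gx.
\]
This field is tangent to the conic $Q=Q(0)$, a copy of $\C\setminus\{0\}$ on which we now work. Its zeros there are the points of $\mathcal S$, and they are isolated because $Z(x(0))\ne0$. Let $K$ be the closure of the sequence $x^k=\varphi^k(x(0))$, $k\ge0$. It is compact, $\varphi$ is defined near it, and $\varphi(K)\subset K$.

\smallskip
\noindent\textbf{Case 1:} $Z$ has no zero in $K$. There is $\rho>0$ such that the complex flow $e^{\theta Z}$ is defined at the points of $K$ for $|\theta|\le\rho$ and commutes there with $\varphi$. Some two terms of the sequence are so close that $x^{k+j}=e^{\theta Z}x^k$ with $j\ge1$ and $|\theta|<\rho$. Injectivity gives $x^j=e^{\theta Z}x^0$. If $\theta=0$ the solution is periodic.

Otherwise the trajectory $\gamma(u)=e^{u\theta Z}x^0$ exists for all real $u\ge0$, satisfies $\varphi^j\gamma(u)=\gamma(u+1)$, and stays in a compact set without zeros or poles of $Z$. By the Poincar\'e--Bendixson theorem it is closed or spirals towards a closed trajectory. The latter is impossible: the holomorphic flow over one period is the identity on a closed trajectory, hence also near it. So $\gamma$ is periodic. The function
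\[
\Theta(t,u)=\Phi^t\gamma\big(u-t/(j\pi)\big)
\]
is then periodic in each variable, and $x(t)=\Theta(t,t/(j\pi))$.

\smallskip
\noindent\textbf{Case 2:} $Z$ vanishes at $o\in K$. Then $\varphi^2(o)=o$, and the points $x^k\ne o$ accumulate at $o$. If the zero is simple, $Z$ is linear in a suitable coordinate, and so is the germ $\varphi^2$ that preserves it. If the zero has order $d\ge2$, the multiplier of $\varphi^2$ is a $(d-1)$-th root of unity. Thus some iterate $\chi$ of $\varphi^2$ is either linearizable or tangent to the identity.

In both cases every neighbourhood $U$ of $o$ contains a smaller one, each point of which either converges to $o$ under $\chi$ or has its whole backward orbit in $U$. This is clear for a linear map. For a nontrivial germ tangent to the identity it is the Leau--Fatou flower theorem \cite[\S10]{Mil}. Choose $k$ so that the $\chi$-orbit of $x^k$ accumulates at $o$, and take $U$ not containing $x^k$. The second alternative is then excluded, so this orbit converges to $o$.

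\smallskip
Together the two cases prove the first result.

\begin{theorem}\label{three}
For $N=3$ and arbitrary complex couplings, every tame solution of \eqref{eq} is periodic, or quasi-periodic with two frequencies, or asymptotic as $t\to+\infty$ to a periodic (possibly constant) similarity solution.
\end{theorem}

The third possibility does not occur in the setting of \cite{GSSC}. It was noticed for complex couplings in the linear stability analysis of \cite{CGSS2009}.

\subsection{Lyapunov exponents and the case $N\le4$}

Let $N$ be arbitrary, and consider an ergodic probability measure with compact support in $\mathcal M$. If it is carried by $\mathcal S$, it sits on a periodic orbit or an equilibrium and has zero entropy. Otherwise the solutions \eqref{variations} are almost surely independent, and they are bounded for all $t\in\R$. They lie therefore in the Oseledets space of exponent zero, and at most $N-3$ exponents are nonzero.

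Ruelle's inequality \cite{Rue} bounds the entropy of a $C^1$ map of a compact manifold by the sum of its positive exponents. It applies here after the vector field is cut off away from the support of the measure. If $N\le4$, either the flow or its inverse has no positive exponent, and the two have the same entropy. So every ergodic measure has zero entropy, and the variational principle gives the following.

\begin{theorem}\label{four}
For arbitrary complex couplings, a compactly supported ergodic measure of \eqref{eq} that is not carried by a similarity solution has at most $N-3$ nonzero Lyapunov exponents. If $N\le4$, then $h_{\rm top}(g)=0$.
\end{theorem}

\section{Connection with symbolic dynamics}

\subsection{Holonomy and complex return time}

Let $y\in\C^d$ and $s\in\C/T\Z$, with $T>0$. Consider a holomorphic vector field $X_\delta$ of the form
\begin{equation}\label{Xdelta}
\dot y=F(y,s),\qquad \dot s=1+\delta f(y,s),\qquad\delta>0.
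\end{equation}
We make two assumptions.
\begin{itemize}
\item[(A)] For real $s$, the equation $dy/ds=F(y,s)$ has a hyperbolic $T$-periodic solution $y_*$ and two transverse homoclinic solutions $y_+$, $y_-$ to it.
\item[(B)] For some $D>0$,
\[
\int_0^Tf(y_*(s),s)\,ds=0,\qquad \im\int_\R\big[f(y_\pm(s),s)-f(y_*(s),s)\big]ds=\pm D.
\]
\end{itemize}
The graphs of the three solutions form a compact set. Fix a neighbourhood $U$ of it, relatively compact in the domain of $F$ and $f$. Let $X$ be any holomorphic vector field on $U$ with
\begin{equation}\label{close}
\sup_U|X-X_\delta|<\delta^2.
\end{equation}
In this section $\Phi^t$ is the complex flow of $X$, and all constants are independent of $X$ and of the small parameter $\delta$.

Let $\Pi_0$ be the period map of $dy/ds=F$. By (A), the set $\Gamma=\{y_*(0)\}\cup\{y_\pm(kT):k\in\Z\}$ is a compact hyperbolic set of $\Pi_0$. For $y$ in a fixed neighbourhood of $\Gamma$, the point $\Phi^t(y,0)$ is defined for $t$ in a fixed complex neighbourhood of $[0,T]$. Following this complex integral curve as $s$ runs from $0$ to $T$, we obtain a holomorphic \emph{holonomy} $\Pi$ and a complex time $\mathcal T$ with
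\[
\Phi^{\mathcal T(y)}(y,0)=(\Pi y,0).
\]
Since $dt/ds=1-\delta f+O(\delta^2)$, we have $\Pi=\Pi_0+O(\delta)$, $\mathcal T=T+O(\delta)$, and
\begin{equation}\label{psi}
\psi(y):=-\frac{\im\mathcal T(y)}{\delta}=\im\int_0^Tf(y(s),s)\,ds+O(\delta),
\end{equation}
where $y(s)$ solves $dy/ds=F$ with initial value $y$. By Cauchy's inequalities these estimates hold in the $C^1$ norm.

For small real $h$,
\begin{equation}\label{return}
\Phi^{\re\mathcal T(y)}\,\Phi^{ih}(y,0)=\Phi^{i(h+\delta\psi(y))}(\Pi y,0).
\end{equation}
The motion in \emph{real} time is thus governed by the map
\[
\widetilde\Pi(y,h)=(\Pi y,\;h+\delta\psi(y)),
\]
as long as $h$ stays small. We need many orbits of $\Pi$ along which the sums of $\psi$ are bounded.

\subsection{The switching rule}

We use the shadowing theorem in the following standard form \cite{KH,Pal}. There are $C>0$ and $\varrho\in(0,1)$ such that, for $\Pi$ sufficiently $C^1$-close to $\Pi_0$ and $\epsilon$ sufficiently small, every $\epsilon$-pseudo-orbit of $\Pi$ in $\Gamma$ is $C\epsilon$-shadowed by a unique orbit. These orbits are uniformly hyperbolic, with the same stable and unstable dimensions as $\Gamma$. If two pseudo-orbits agree at the times $|k|\le n$, their shadowing orbits are $C\varrho^n$-close at time $0$. Increasing $\varrho$ if necessary, we also have $y_\pm(kT)=y_*(0)+O(\varrho^{|k|})$.

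Take a large integer $j$. For $\ba=(a_n)\in\{+,-\}^\Z$, concatenate the segments $\{y_{a_n}(kT)\}_{-j\le k<j}$. This is an $O(\varrho^j+\delta)$-pseudo-orbit. Let $y(\ba)$ be the point of the shadowing orbit at the start of the segment $n=0$. The union $\Lambda$ of all these orbits is a compact hyperbolic set.

By (B) and \eqref{psi}, the sum of $\psi$ along the $n$-th segment of the orbit is $a_nD+O(j\varrho^j+j\delta)$. Fix $j$ so large that, for all small $\delta$, this error is below $D/4$ and the shadowing distance is below $|y_+(0)-y_-(0)|/4$. Put
\[
\Psi_n(\ba)=\sum_{k=0}^{2jn-1}\psi\big(\Pi^ky(\ba)\big).
\]
If $\ba$ and $\ba'$ agree in the places $0,\dots,n-1$, the $k$-th terms of their sums differ by $O(\varrho^k+\varrho^{2jn-k})$. Hence
\begin{equation}\label{distortion}
|\Psi_n(\ba)-\Psi_n(\ba')|\le C_1
\end{equation}
with $C_1$ independent of $n$.

We now set $a_n=+$ for $n<0$ and choose the other symbols three at a time. Once $a_0,\dots,a_{3n-1}$ are known, evaluate $\Psi_{3n}$ on the sequence completed by plus signs. Choose $a_{3n}$ \emph{freely}. Take $a_{3n+1}=a_{3n+2}=-$ if the value found is nonnegative, and $a_{3n+1}=a_{3n+2}=+$ otherwise.

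Each triple changes the true sum by less than $4D$. The change has the sign of the last two symbols, because $5D/4<2\cdot3D/4$. By \eqref{distortion}, this sign is opposite to that of $\Psi_{3n}(\ba)$ whenever $|\Psi_{3n}(\ba)|>C_1$. Induction gives $|\Psi_{3n}(\ba)|\le C_1+4D$. Consequently the forward orbit of $(y(\ba),0)$ under $\widetilde\Pi$ satisfies $|h|\le C_2\delta$, for every choice of the free symbols.

Let $\widetilde\Lambda$ be the compact set of points of $\Lambda\times\R$ whose full orbit satisfies $|h|\le C_2\delta$. Given a word of length $n$, let the free symbols repeat it periodically, and take an accumulation point of $\widetilde\Pi^{6jnk}(y(\ba),0)$ as $k\to\infty$. This point lies in $\widetilde\Lambda$. At the times $j,7j,\dots,(6n-5)j$ its orbit is near $y_+(0)$ or $y_-(0)$, as the word prescribes. We obtain $2^n$ uniformly separated orbit segments of length $6jn$, so the entropy of $\widetilde\Pi$ on $\widetilde\Lambda$ is at least $(\log2)/(6j)$.

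For small $\delta$, formula \eqref{return} holds on $\widetilde\Lambda$. Then $(y,h,t)\mapsto\Phi^{t+ih}(y,0)$ maps the suspension of $\widetilde\Lambda$ with roof $\re\mathcal T$ onto a compact set $K$, and it intertwines the suspension flow with the real flow of $X$. As $\dot s=1+O(\delta)$, this map is injective when $t$ is restricted to any interval of a fixed small length. It is therefore finite-to-one, and such factor maps preserve entropy \cite[Theorem 17]{Bow}. Finally, modulo the invariant line $\C X$, the derivative of the flow over one return is the derivative of $\Pi$ on the hyperbolic set $\Lambda$. We have proved the following criterion.

\smallskip
\noindent\textbf{The switching rule.} \textit{Assume (A) and (B). For all sufficiently small $\delta>0$, the real flow of every holomorphic field $X$ satisfying \eqref{close} has a compact invariant set $K$ of positive topological entropy. Every ergodic measure on $K$ has one zero exponent, and as many positive and negative exponents as $y_*$ has unstable and stable multipliers.}

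\subsection{A quadratic system}\label{sec:quad}

We verify (A) and (B) for the system
\begin{equation}\label{quad}
\dot p=1+p^2-q^2+2r^2+i\sigma p,\qquad \dot q=-2pq,\qquad \dot r=4pr+i\Omega r+\delta,
\end{equation}
with suitable \emph{real} parameters $\sigma\ne0$ and $\Omega>0$. The product $w=rq^2$ obeys $\dot w=i\Omega w+\delta q^2$. We therefore put
\[
r=Ae^{i\Omega s}q^{-2},\qquad 2A^2=\sigma B,\qquad T=2\pi/\Omega,
\]
where $B\in\C\setminus\{0\}$ is chosen below. On the set $qr\ne0$ the system takes the form \eqref{Xdelta}:
\begin{equation}\label{forced}
\dot p=1+p^2-q^2+\sigma\big(ip+Be^{2i\Omega s}q^{-4}\big),\qquad \dot q=-2pq,\qquad f=\frac{q^2e^{-i\Omega s}}{i\Omega A}.
\end{equation}
From now on we regard the first two equations as a system in the independent variable $s$.

For $\sigma=0$ they are Hamiltonian, with $H=q(1+p^2)-q^3/3$. The point $(p,q)=(0,1)$ is a saddle with eigenvalues $\pm2$. It has the complex homoclinic solution
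\[
q_0(s)=\frac{\sinh2s-i}{\sinh2s+2i},\qquad p_0(s)=\frac{-3i\cosh2s}{(\sinh2s-i)(\sinh2s+2i)}.
\]
Indeed $q_0'=-2p_0q_0$, and $3q_0p_0^2=(q_0-1)^2(q_0+2)$, which says that $H=2/3$. For real $s$ this solution is regular and $|q_0|\ge1/2$.

We need three integrals:
\[
I_0=\int_\R2p_0^2q_0\,ds,\qquad I_1=\int_\R2p_0q_0^{-3}e^{2i\Omega s}ds,\qquad I_2=\int_\R(q_0^2-1)e^{-i\Omega s}ds.
\]
The first integrand has no pole in the strip $0\le\im s\le\pi/4$. Moving the contour to the upper edge gives
\[
I_0=-18\int_\R\frac{\sinh2s+i}{(\sinh2s+2i)^3}\,ds=18\int_\R\frac{\cosh2s+1}{(\cosh2s+2)^3}\,ds>0.
\]
The other two are Fourier transforms of nonzero, exponentially decaying functions. They are analytic in $\Omega$ and not identically zero, so their real zeros are isolated. We fix $\Omega>0$ with $I_1I_2\ne0$ and set $B=-iI_0/I_1$.

For small $\sigma$ the saddle continues to a hyperbolic solution $y_*=(p_*,q_*)$ of period $T/2$. Its stable and unstable manifolds at $s=0$ are holomorphic curves that depend analytically on $\sigma$. Near $(p_0(0),q_0(0))$ we use the coordinates $(s_0,H)$, where $-s_0$ is the complex time of the unperturbed flow measured from a transversal. The two curves are then graphs $H^{\rm s}(s_0,\sigma)$ and $H^{\rm u}(s_0,\sigma)$. Along the perturbed solutions
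\[
\frac{dH}{ds}=2\sigma pq\big(ip+Be^{2i\Omega s}q^{-4}\big),
\]
and $H=2/3+O(\sigma^2)$ on $y_*$. To first order in $\sigma$ we integrate this expression along $(p_0,q_0)(s-s_0)$, over $s<0$ for the unstable curve and over $s>0$ for the stable one. The result is Melnikov's formula
\[
H^{\rm u}-H^{\rm s}=\sigma\big(iI_0+BI_1e^{2i\Omega s_0}\big)+O(\sigma^2)=i\sigma I_0\big(1-e^{2i\Omega s_0}\big)+O(\sigma^2),
\]
which extends from real to complex $s_0$ by analyticity. By Rouch\'e's theorem the difference has a simple zero at some $s_0=O(\sigma)$. This gives a transverse homoclinic solution $y_+=(p_+,q_+)$. The equations have period $T/2$, so $y_-(s)=y_+(s+T/2)$ is another. Thus (A) holds.

The function $f$ changes sign under $s\mapsto s+T/2$. Hence its integral along $y_*$ over a period $T$ vanishes, and the two homoclinic integrals in (B) are opposite. As $\sigma\to0$, the difference $q_+^2-q_*^2$ tends to $q_0^2-1$ with a uniform bound $O(e^{-|s|})$. The integral for $y_+$ therefore equals
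\[
\frac{I_2+o(1)}{i\Omega A}.
\]
Changing the sign of $\sigma$ multiplies $A$ by $\pm i$. For at least one sign, the number $I_2/(iA)$ is not real. Fix a small $\sigma$ of that sign, and exchange the names of $y_\pm$ if necessary. Then (B) holds too.

\section{Determination of the threshold}

It remains to approximate \eqref{quad} by the model \eqref{eq} with real couplings, to within \eqref{close}.

\subsection{Degenerate equilibria}\label{sec:scaling}

Let $c\in\mathcal M$ be a real vector with $c\cdot c=1$, and let $E$ be its orthogonal complement in $V$. Let $L$ be the symmetric matrix with zero row sums and off-diagonal entries $-g_{nm}/c_{nm}^2$. The map $g\mapsto L$ is a bijection from real couplings onto real symmetric operators on $V$. We have $G=c\cdot Lc$ and
\begin{equation}\label{taylor}
Y_n(c+y)=(Lc)_n-(Ly)_n+\sum_{m\ne n}\frac{g_{nm}\,y_{nm}^2}{c_{nm}^3}+O(|y|^3).
\end{equation}
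The operator $L_0=2cc^{\mathsf T}-1$ on $V$ corresponds to
\begin{equation}\label{g0}
g_{nm}=-k_{nm}c_{nm}^2,\qquad k_{nm}=\frac1N+2c_nc_m.
\end{equation}
For these couplings $c$ is an equilibrium whose linearization vanishes on $E$.

Choose a real vector $l\in E$ and a real symmetric operator $S$ on $E$, extended by $Sc=0$. Define real couplings by
\[
L=L_0-\varepsilon S+\varepsilon^2(lc^{\mathsf T}+cl^{\mathsf T}),\qquad\varepsilon>0.
\]
Then $G=1$. We parametrize the invariant quadric $Q=1$ near $c$ by
\[
x=\sqrt{1+\varepsilon^2\,u\cdot u}\;c+i\varepsilon u,\qquad u\in E.
\]
Put $y=x-c$ and project onto $E$. Up to $O(\varepsilon^3)$, the term $(L-1)c$ gives $\varepsilon^2l$, the term $-(L+1)y$ gives $i\varepsilon^2Su$, and the quadratic term of \eqref{taylor} gives $\varepsilon^2\nabla P(u)$. Here $P$ is the cubic form on $E$ defined by
\begin{equation}\label{P}
P(u)=\frac13\sum_{n<m}\frac{k_{nm}\,u_{nm}^3}{c_{nm}}.
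\end{equation}
In the slow time $\varepsilon t$, the model on the quadric therefore reads
\begin{equation}\label{limit}
\dot u=\nabla P(u)+iSu+l+O(\varepsilon),
\end{equation}
uniformly on bounded subsets of $E$. The real data $S$ and $l$ are arbitrary, and we now adjust $P$ through the choice of $c$.

\subsection{A symmetrical configuration}

Let $N\ge5$ and $M=N-4$. For $0<\theta<\pi/4$ put
\[
a=\frac{\cos\theta}{\sqrt2},\qquad b=\frac{\sin\theta}{\sqrt2},\qquad c^0=(a,-a,b,-b,0,\dots,0).
\]
Let $P_0$ be the sum \eqref{P} for $c=c^0$, with the pairs $n,m\ge5$ omitted. For $N=5$ nothing is omitted. The orthogonal complement of $c^0$ in $V$ is $E_0\oplus E_1$, where $E_1$ consists of the vectors of $V$ whose first four coordinates vanish, and $E_0$ has the orthonormal basis
\[
e=(-b,b,a,-a,0,\dots,0),\quad e'=\tfrac12(1,1,-1,-1,0,\dots,0),\quad e''=\frac{(M,M,M,M,-4,\dots,-4)}{2\sqrt{MN}}.
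\]
The involution $u\mapsto-(u_2,u_1,u_4,u_3,u_5,\dots,u_N)$ preserves $c^0$, $P_0$ and $e$, and it reverses $e'$ and $e''$. For $v=\beta e'+\gamma e''$ it follows that
\[
P_0(pe+v)=\tfrac13W(e)\,p^3+p\,W(v),\qquad W(u)=\sum k_{nm}\frac{e_{nm}}{c^0_{nm}}\,u_{nm}^2,
\]
where the sum runs over the same pairs as in $P_0$. With $\Sigma=\sin2\theta$ and $\Delta=\cos2\theta$, its ingredients are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
nm&k_{nm}-1/N&e_{nm}/c^0_{nm}&e_{nm}^2&v_{nm}\\\hline
12&-(1+\Delta)/2&-(1-\Delta)/\Sigma&1-\Delta&0\\
34&-(1-\Delta)/2&(1+\Delta)/\Sigma&1+\Delta&0\\
13,\ 24&\Sigma/2&-(1+\Sigma)/\Delta&(1+\Sigma)/2&\beta\\
14,\ 23&-\Sigma/2&(1-\Sigma)/\Delta&(1-\Sigma)/2&\beta\\
1m,\ 2m\ \ (m\ge5)&0&-(1-\Delta)/\Sigma&(1-\Delta)/4&(\gamma\sqrt{N/M}+\beta)/2\\
3m,\ 4m\ \ (m\ge5)&0&(1+\Delta)/\Sigma&(1+\Delta)/4&(\gamma\sqrt{N/M}-\beta)/2
\end{array}
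\]
Adding the contributions and using $\Sigma^2+\Delta^2=1$, we find
\begin{align*}
\alpha:=W(e)&=\frac{2N-4}{N}\,\frac\Delta\Sigma-\frac{2N+4}{N}\,\frac\Sigma\Delta,\\
W(v)&=\Big(\frac MN\,\frac\Delta\Sigma-\frac{2N+4}{N}\,\frac\Sigma\Delta\Big)\beta^2-\frac2\Sigma\sqrt{\frac MN}\,\beta\gamma+\frac\Delta\Sigma\,\gamma^2.
\end{align*}
The last form has trace $\alpha$ and determinant $-(M+2N+4)/N=-3$. As $\theta$ runs over $(0,\pi/4)$, the number $\alpha$ decreases from $+\infty$ to $-\infty$. There is thus a unique $\theta$ with $\alpha=\sqrt{3/2}$, that is,
\begin{equation}\label{theta}
(2N-4)\cot2\theta-(2N+4)\tan2\theta=N\sqrt{3/2}.
\end{equation}
For this $\theta$ the eigenvalues of the form are $-\alpha$ and $2\alpha$. Let $e_q$ and $e_r$ be corresponding real orthonormal eigenvectors. Then
\[
P_0(pe+qe_q+re_r)=\alpha\big(\tfrac13p^3-pq^2+2pr^2\big).
\]
In the basis $e,e_q,e_r$ take $S_0=\operatorname{diag}(\sigma,0,\Omega)$ and $l_0=\alpha^{-1}(1,0,\delta)$, and write a general vector of $E_0$ as $v=\alpha^{-1}(p,q,r)$. The equation
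\begin{equation}\label{base}
\dot v=\nabla P_0(v)+iS_0v+l_0,\qquad v\in E_0,
\end{equation}
is then exactly \eqref{quad}. For $N=5$ we take $c=c^0$, and \eqref{limit} is the required approximation.

\subsection{The case $N>5$}

Now the last $M$ bodies coincide in $c^0$, and we must separate them. Fix a real unit vector $\xi\in E_1$ whose last $M$ coordinates are distinct. For small $\kappa>0$ let $J$ be the rotation in the plane of $c^0$ and $\xi$ that takes $c^0$ to
\[
c=\sqrt{1-\kappa^2}\,c^0+\kappa\xi\in\mathcal M.
\]
It fixes $E_0$ and maps $E_0\oplus E_1$ isometrically onto $E$. For $v\in E_0$ and $\eta\in E_1$ we split $P(J(v+\eta))$ into two parts.

The pairs $n,m\ge5$ have $c_{nm}=\kappa\xi_{nm}$. They contribute a cubic form in $\eta$ alone, equal to
\[
\kappa^{-1}\big[P_1(\eta)+O(\kappa^2)\big],\qquad P_1(\eta)=\frac1{3N}\sum_{5\le n<m}\frac{\eta_{nm}^3}{\xi_{nm}}.
\]
The other pairs contribute a cubic form that is analytic in $\kappa$ and equals $P_0(v+\eta)$ at $\kappa=0$. The form $P_0$ is invariant under permutations of the last $M$ coordinates. These fix $E_0$ pointwise and fix no nonzero vector of $E_1$, so the $E_1$-gradient of $P_0$ vanishes on $E_0$. Hence the $E_1$-gradient of this second part, at the point $v+\kappa\eta$, equals $\kappa R(v,\eta)+O(\kappa^2)$, where $R$ is a polynomial that is affine in $\eta$.

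In \eqref{limit} we put $u=J(v+\kappa\eta)$ and $l=l_0+\kappa Jl_1$, with a real $l_1\in E_1$. We let $S$ be $S_0$ on $E_0$ and zero on $JE_1$. As first $\varepsilon\to0$ and then $\kappa\to0$, the system converges uniformly on bounded sets to \eqref{base} together with
\[
\dot\eta=\nabla P_1(\eta)+R(v,\eta)+l_1.
\]
Expanding the squares in $\nabla P_1$ gives
\[
\nabla P_1(\zeta-\xi)=\frac MN\xi-\frac{2M}N\zeta+\nabla P_1(\zeta).
\]
We choose $l_1=-\lambda^2(M/N)\xi$ with $\lambda\ge1$, and we set $\eta=\lambda(\zeta-\xi)$. Then
\begin{equation}\label{fibre}
\dot\zeta=\lambda\Big[-\frac{2M}N\zeta+\nabla P_1(\zeta)\Big]+\lambda^{-1}R\big(v,\lambda(\zeta-\xi)\big).
\end{equation}

Let $v$ range over a bounded neighbourhood of the three solutions of Subsection \ref{sec:quad}. Fix a ball $|\zeta|\le\rho$ on which the Hessian of $P_1$ has norm at most $M/N$. The last term of \eqref{fibre} and its $\zeta$-derivative are bounded there uniformly in $\lambda$, because $R$ is affine in $\eta$. For large $\lambda$ the field \eqref{fibre} therefore points into the ball and contracts distances in it at a uniform exponential rate.

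Each of $y_*$, $y_+$, $y_-$ then has a unique lift $\zeta(s)$ that stays in the ball for all real $s$. The lift of $y_*$ is $T$-periodic, and those of $y_\pm$ are homoclinic to it. The variational equations are block triangular, with a contracting new block. So the periodic solution remains hyperbolic and acquires $N-5$ stable multipliers. The homoclinic solutions remain transverse, since transversality means that the variational equation has no nonzero solution bounded on $\R$. The function $f$ is unchanged. Thus the system \eqref{base}, \eqref{fibre} satisfies (A) and (B), with $y=(p,q,\zeta)\in\C^{N-3}$.

\subsection{Positive entropy for $N\ge5$}

We fix the parameters in the following order.
\begin{enumerate}
\item Choose $\Omega$, $B$ and $\sigma$ as in Subsection \ref{sec:quad} and, if $N>5$, a large $\lambda$. This fixes $F$, $f$ and a neighbourhood $U$.
\item Choose $\delta$ so small that the switching rule applies.
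\item Choose $\kappa$ (if $N>5$), and then $\varepsilon$, so small that the model on the quadric satisfies \eqref{close} in the coordinates $(y,s)$ and the slow time.
\end{enumerate}
All parameters that enter $L$ are real, so the couplings are real. The switching rule provides a compact invariant set in $\mathcal M$ with positive entropy. It also gives the $N-2$ exponents along the quadric, and the remaining one is zero by \eqref{Q}.

For nearby complex couplings $G$ is close to $1$, and the substitution $x\mapsto\sqrt G\,x$ replaces $g$ by $g/G$. The quadric $Q=1$ is again invariant, and in the same coordinates the vector field depends continuously on $g$. The strict inequality \eqref{close} therefore persists. Since $\kappa$ and $\varepsilon$ can be taken arbitrarily small, \eqref{g0} locates the couplings obtained. This completes the proof of the main result.

\begin{theorem}\label{five}
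For every $N\ge5$ there is an open set $\mathcal G_N\subset\C^{N(N-1)/2}$ of couplings with the following properties.
\begin{enumerate}
\item[(i)] For $g\in\mathcal G_N$, the flow \eqref{eq} has a compact invariant set $K\subset\mathcal M$ of positive topological entropy.
\item[(ii)] Every ergodic measure on $K$ has one positive, $N-4$ negative and two zero Lyapunov exponents.
\item[(iii)] The set $\mathcal G_N$ contains real couplings arbitrarily close to
\[
g^*_{nm}=-\Big(\frac1N+2c^0_nc^0_m\Big)(c^0_n-c^0_m)^2,
\]
where $c^0=2^{-1/2}(\cos\theta,-\cos\theta,\sin\theta,-\sin\theta,0,\dots,0)$ and $\theta\in(0,\pi/4)$ solves \eqref{theta}.
\end{enumerate}
In view of Theorem \ref{four}, couplings with $h_{\rm top}(g)>0$ exist if and only if $N\ge5$.
\end{theorem}

Part (ii) also shows that the bound $N-3$ in Theorem \ref{four} is attained for every $N\ge5$.

\subsection{The five-body example}

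For $N=5$, equation \eqref{theta} gives $\tan2\theta=\sqrt6\,(\sqrt{249}-5)/56$. With $a$ and $b$ as above, chaotic real couplings accumulate at
\begin{align*}
g^*_{12}&=4a^2\big(2a^2-\tfrac15\big),&g^*_{13}=g^*_{24}&=-\big(2ab+\tfrac15\big)(a-b)^2,&g^*_{15}=g^*_{25}&=-\tfrac15a^2,\\
g^*_{34}&=4b^2\big(2b^2-\tfrac15\big),&g^*_{14}=g^*_{23}&=\big(2ab-\tfrac15\big)(a+b)^2,&g^*_{35}=g^*_{45}&=-\tfrac15b^2.
\end{align*}
On $K$, each body stays for all time within $O(\varepsilon)$ of its own point in the configuration $(a,-a,b,-b,0)$. The motion is chaotic although no two bodies ever come close.

\section{Summary and conclusions}

The regularity found in \cite{GSSC} depends on the number of bodies. For tame orbits of three bodies, periodicity and quasi-periodicity persist for all couplings, with convergence to a similarity solution as the only further possibility. Zero entropy persists for four bodies. From five bodies on it fails on an open set of couplings, so no classification of the orbits into periodic and quasi-periodic ones can hold there.

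The proofs also bear on the question about Lyapunov exponents raised in \cite{GSSC}. Away from similarity solutions, the two directions obtained by translating and dilating a Riemann surface have exponent zero, however many sheets the surface has. Nonzero exponents come from the holonomy in the other $N-3$ directions. Positive entropy needs one of these to expand and another to contract, which explains the number five. Since $K$ is compact, its solutions are holomorphic in a fixed strip around the real time axis. Their instability is therefore not caused by branch points approaching the path travelled.

Our results concern motions that keep away from collisions, and Theorem \ref{three} does not give a formula for the period. The set $\mathcal G_N$ is obtained by perturbation, and we have no estimate of its size. The real couplings constructed here have both signs, and we do not know whether positive entropy can occur when all couplings are positive.

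\begin{thebibliography}{99}

\bibitem{BDP} T. Bountis, L. Drossos and I. C. Percival, Non-integrable systems with algebraic singularities in complex time, \emph{J. Phys. A} 24 (1991), 3217--3236.

\bibitem{Bow} R. Bowen, Entropy for group endomorphisms and homogeneous spaces, \emph{Trans. Amer. Math. Soc.} 153 (1971), 401--414.

\bibitem{BG} N. Br\"annstr\"om and V. Gelfreich, Drift of slow variables in slow-fast Hamiltonian systems, \emph{Physica D} 237 (2008); arXiv:0710.1576.

\bibitem{C2001} F. Calogero, \emph{Classical Many-Body Problems Amenable to Exact Treatments}, Springer, 2001.

\bibitem{C2008} F. Calogero, \emph{Isochronous Systems}, Oxford University Press, 2008.

\bibitem{CFS} F. Calogero, J.-P. Fran\c{c}oise and M. Sommacal, Periodic solutions of a many-rotator problem in the plane. II. Analysis of various motions, \emph{J. Nonlinear Math. Phys.} 10 (2003), 157--214.

\bibitem{CGSS2005} F. Calogero, D. G\'omez-Ullate, P. M. Santini and M. Sommacal, The transition from regular to irregular motions, explained as travel on Riemann surfaces, \emph{J. Phys. A} 38 (2005), 8873--8896.

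\bibitem{CGSS2009} F. Calogero, D. G\'omez-Ullate, P. M. Santini and M. Sommacal, Towards a theory of chaos explained as travel on Riemann surfaces, \emph{J. Phys. A} 42 (2009), 015205.

\bibitem{CTW} Y. F. Chang, M. Tabor and J. Weiss, Analytic structure of the H\'enon--Heiles Hamiltonian in integrable and nonintegrable regimes, \emph{J. Math. Phys.} 23 (1982), 531--538.

\bibitem{FG} Yu. N. Fedorov and D. G\'omez-Ullate, Dynamical systems on infinitely sheeted Riemann surfaces, \emph{Physica D} 227 (2007); arXiv:nlin/0607028.

\bibitem{GT} V. Gelfreich and D. Turaev, Unbounded energy growth in Hamiltonian systems with a slowly varying parameter, \emph{Comm. Math. Phys.} 283 (2008), 769--794.

\bibitem{GSSC} D. G\'omez-Ullate, P. M. Santini, M. Sommacal and F. Calogero, Understanding complex dynamics by means of an associated Riemann surface, \emph{Physica D} 241 (2012); arXiv:1104.2205.

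\bibitem{GS} P. G. Grinevich and P. M. Santini, Newtonian dynamics in the plane corresponding to straight and cyclic motions on the hyperelliptic curve $\mu^2=\nu^n-1$, $n\in\Z$: ergodicity, isochrony, periodicity and fractals, arXiv:nlin/0607031.

\bibitem{HLT} A. J. Homburg, J. S. W. Lamb and D. Turaev, Symmetric homoclinic tangles in reversible dynamical systems have positive topological entropy, arXiv:2207.10624.

\bibitem{IR} S. Ib\'a\~nez and J. A. Rodr\'{\i}guez, Shil'nikov configurations in any generic unfolding of the nilpotent singularity of codimension three on $\R^3$, \emph{J. Differential Equations} 208 (2005), 147--175.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{KC} M. D. Kruskal and P. A. Clarkson, The Painlev\'e--Kowalevski and poly-Painlev\'e tests for integrability, \emph{Stud. Appl. Math.} 86 (1992), 87--165.

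\bibitem{Ley} F. Leyvraz, Qualitative properties of systems of 2 complex homogeneous ODE's: a connection to polygonal billiards, arXiv:2009.03462.

\bibitem{Mel} V. K. Melnikov, On the stability of the center for time-periodic perturbations, \emph{Trans. Moscow Math. Soc.} 12 (1963), 1--57.

\bibitem{Mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton University Press, 2006.

\bibitem{Pal} K. Palmer, \emph{Shadowing in Dynamical Systems: Theory and Applications}, Kluwer, 2000.

\bibitem{Rue} D. Ruelle, An inequality for the entropy of differentiable maps, \emph{Bol. Soc. Brasil. Mat.} 9 (1978), 83--87.

\bibitem{Zig} S. L. Ziglin, Self-intersection of the complex separatrices and the nonexistence of the integrals in the Hamiltonian systems with one-and-half degrees of freedom, \emph{J. Appl. Math. Mech.} 45 (1981), 411--413.

\end{thebibliography}

\end{document}
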